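\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\def\Z{\mathbb{Z}}
\def\M{\mathcal{M}}
\def\Y{\mathcal{Y}}
\def\F{\mathcal{F}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newtheorem{lem}{Lemma}[section]

\title[The conjugacy problem through one finite cover]{The conjugacy problem in groups of non-orientable 3-manifolds, through one finite cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pr\'eaux's theorem that the conjugacy problem is solvable in the group of every compact non-orientable 3-manifold. The manifold has an orientable finite cover such that two elements with the same non-trivial square are conjugate as soon as they are congruent modulo the group of the cover. Outside finitely many conjugacy classes, conjugacy is therefore decided by a bounded number of conjugacy tests in orientable 3-manifolds. As a corollary, groups of non-orientable 3-manifolds are conjugacy separable.
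\end{abstract}

\maketitle

\section*{Introduction}

Dehn's {\sl conjugacy problem} for a finitely presented group $G$ asks for an algorithm that reads two words $u,v$ and tells whether they represent conjugate elements, in which case we write $u\sim v$. For a fundamental group this means recognising free homotopy of loops.

All 3-manifolds below are compact and connected. They may have boundary, be reducible, or contain two-sided projective planes. By Perelman's theorem they are geometrisable, and we omit this hypothesis.

Pr\'eaux solved the conjugacy problem for orientable 3-manifolds in \cite{pr1} and for non-orientable ones in \cite{pr2}. The second result is not a formal consequence of the first, because solvability need not pass from a subgroup of index 2 to the whole group \cite{cm}. The proof in \cite{pr2}, which is the only one we know of, computes equivariant sphere and torus decompositions, a covering of graphs of groups and the centralisers of elements. It then treats the possible centralisers of $v^2$ one by one.

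We keep from \cite{pr2} the use of the orientable case, the doubling of the boundary, and the idea of comparing $u$ and $v$ through their squares. The algorithmic constructions and the study of centralisers are replaced by the existence of one finite cover. The model is the Klein bottle group $\gen{u,b\mid ubu^{-1}=b^{-1}}$. There all the elements $ub^m$ have the same square, and they form two conjugacy classes, which a finite quotient tells apart by the parity of $m$.

The closest argument in the literature is the criterion of Chagas and Zalesskii \cite[Proposition 2.1]{cz} for conjugacy separability of finite extensions. It is applied to orientable 3-manifolds in \cite{afw}, and it is related to Minasyan's centraliser condition \cite{min}. It too combines powers with finite quotients, but its quotient depends on the pair of elements, whereas ours is chosen once. Our treatment of a Seifert piece, by dividing out the fibre, follows Martino \cite{mar}.

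\section{Statement of the results}

Let $\M$ be a 3-manifold, $G=\pi_1(\M)$, and $H\le G$ the subgroup of orientation-preserving elements. Note that $H$ contains all squares.\medskip

\noindent{\bf Theorem A. [Main result; Pr\'eaux \cite{pr2}.]} {\it For every non-orientable 3-manifold $\M$, the group $G$ has solvable conjugacy problem.}\medskip

The proof rests on the following statement, in which no algorithm appears. It is proved in Steps 1--3 of \S 2.\medskip

\noindent{\bf Theorem B.} {\it There is a normal subgroup $N$ of finite index in $G$, contained in $H$, such that for all $u,v\in G$,}
$$u^2=v^2\neq1\ \text{ and }\ uN=vN\quad\Longrightarrow\quad u\sim v.$$

Fix such an $N$ and a set $T$ of coset representatives for $N$ in $G$. Put $u_t=tut^{-1}$ and $H_v=N\gen{v^2}$. The group $H_v$ lies between $N$ and $H$, so it is the group of one of finitely many orientable finite covers of $\M$.\medskip

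\noindent{\bf Theorem C.} {\it Let $u,v\in G$ with $v^2\ne1$. Then $u\sim v$ if and only if there is $t\in T$ such that $u_t\in vN$ and $u_t^2$ is conjugate to $v^2$ in $H_v$.}\smallskip

\noindent{\it Proof that Theorem B $\implies$ Theorem C.} If $v=gug^{-1}$, write $g=nt$ with $n\in N$ and $t\in T$. Then $u_t=n^{-1}vn$, and both conditions hold.

Conversely, suppose that they hold for $t$. Every element of $H_v$ has the form $v^{2k}n$ with $n\in N$, and $v^{2k}$ commutes with $v^2$. Hence $v^2=nu_t^2n^{-1}$ for some $n\in N$. The element $nu_tn^{-1}$ lies in $vN$ and has square $v^2$, so it is conjugate to $v$ by Theorem B.\hfill$\square$\medskip

The algorithm that proves Theorem A uses a finite amount of data attached to $\M$. The algorithm of \cite{pr2} can be built from a triangulation of $\M$, and the next consequence recovers this uniformity as well. A group is {\sl conjugacy separable} if any two non-conjugate elements have non-conjugate images in some finite quotient. We have found this property stated for 3-manifold groups only in the orientable case. Theorem D is the only result here that depends on the work of Agol and Wise, and it is not used for Theorem A.\medskip

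\noindent{\bf Theorem D.} {\it The group of every 3-manifold is conjugacy separable. Hence a single algorithm decides, given a triangulated 3-manifold and two loops in it, whether the loops are freely homotopic.}\smallskip

\noindent{\it Proof that Theorem C $\implies$ Theorem D.} Groups of orientable 3-manifolds are conjugacy separable \cite[Theorem 1.3]{hwz}. By Step 1 of \S2 we may take $\M$ closed. Let $u\not\sim v$.

Suppose that one of them, say $v$, has non-trivial square. For each $t\in T$ with $u_t\in vN$, Theorem C shows that $u_t^2$ and $v^2$ are not conjugate in $H_v$. Choose a normal subgroup $N'\le N$ of finite index in $G$ such that all these pairs remain non-conjugate in $H_v/N'$. If $nt$, with $n\in N$ and $t\in T$, conjugated $u$ to $v$ modulo $N'$, then $u_t$ would lie in $vN$ and $n$ would conjugate $u_t^2$ to $v^2$ modulo $N'$. So $u$ and $v$ are not conjugate in $G/N'$.

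Otherwise one of $u,v$ has order 2. In a residually finite group of finite virtual cohomological dimension that is good in the sense of Serre, the conjugacy class of an element of prime order is closed in the profinite topology \cite[Theorem 1.5]{mz}. The group $H$ satisfies these three hypotheses (see Step 1 for the dimension and \cite[(H.26)]{afw} for goodness), and so does its finite extension $G$ \cite[Lemma 3.2]{gjz}.

For the last assertion, read a presentation off the triangulation. Search in parallel for a proof of an equation $gug^{-1}=v$ and for a finite quotient in which $u$ and $v$ are not conjugate.\hfill$\square$

\section{Proof of Theorem A}

There are four steps. The first makes $\M$ closed. The second shows that an element of $G$ normalising a subgroup $\Z^2$ of $H$ normalises the group of a torus or of a Seifert piece containing it. The third proves Theorem B, one such group at a time. The fourth gives the algorithm.

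We use the following published results. A {\sl surface group} is the group of a compact surface, possibly with boundary.

\begin{itemize}
\item[(R1)] The group of an orientable 3-manifold has solvable conjugacy problem \cite{pr1}.\smallskip

\item[(R2)] A closed orientable 3-manifold is a connected sum of manifolds, each of which has finite or infinite cyclic group, or is irreducible and aspherical. An aspherical summand $\Y$ contains a minimal family of disjoint incompressible tori cutting it into Seifert and hyperbolic pieces. These {\sl JSJ tori} are unique up to isotopy. Every subgroup $\Z^2$ of $\pi_1(\Y)$ is conjugate into the group of a JSJ torus or of a Seifert piece. (See \cite{js} and \cite[Chapter 1]{afw}.) If there is at least one JSJ torus, every automorphism of $\pi_1(\Y)$ is induced by a homeomorphism \cite{wal}.\smallskip

\item[(R3)] If $P\le\pi_1(\Y)$ is the group of a JSJ torus or of a piece, and $P_0$ has finite index in $P$, then some subgroup of finite index in $\pi_1(\Y)$ meets $P$ inside $P_0$ (\cite[Theorem A]{wz}, based on \cite{ham}).\smallskip

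\item[(R4)] A group having a surface subgroup of finite index is conjugacy separable. A central extension of a surface group by a finite group has a subgroup of finite index meeting the kernel trivially \cite[Theorem 3.7 and Lemma 4.2]{mar}.\smallskip

\item[(R5)] If a subgroup of finite index in a group has a finite classifying space, then the group has finitely many conjugacy classes of elements of order 2 (\cite[Lemma IX.13.2]{br}; see also \cite{lea}).
\end{itemize}

\subsection{\bf Step 1: Reduction to the closed case.}
If $\M$ has boundary, folding its double $2\M$ onto $\M$ makes $G$ a retract of $\pi_1(2\M)$. Two elements of $G$ are thus conjugate in $G$ exactly when they are conjugate in $\pi_1(2\M)$. So Theorems A and D pass from $2\M$ to $\M$. Theorem B does too, by intersecting $N$ with $G$.\medskip

\noindent{\sl$\bullet$ From now on $\M$ is closed.}\medskip

Apply (R2) to the orientable cover with group $H$. This writes $H$ as a free product, and we call {\sl factors} the conjugates in $H$ of the non-trivial groups of the summands. Distinct factors meet trivially, and each factor is its own normaliser in $H$. By Kurosh's theorem, a freely indecomposable subgroup other than $1$ and $\Z$ lies in a factor. The infinite factors are torsion-free. Hence a non-trivial element of finite order in $H$ lies in a finite factor, and so does its centraliser in $H$.

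Let $H_0$ be the kernel of the map from $H$ onto the direct product of the finite groups of the summands. It is torsion-free and has finite index. Being the group of a closed orientable 3-manifold, it is by (R2) a free product of copies of $\Z$ and of groups of closed aspherical manifolds. So $H_0$ has a finite classifying space.

\subsection{\bf Step 2: Blocks.}
A {\sl block} is a subgroup of $H$ conjugate to the group of a JSJ torus or of a Seifert piece of an aspherical summand. A summand that is itself Seifert counts as a piece. There are finitely many conjugacy classes of blocks.

\begin{lem}\label{blocks}
{\rm(i)} If $u\in G$ normalises a subgroup $A\simeq\Z^2$ of $H$, then $u$ normalises a block containing $A$.

{\rm(ii)} A non-abelian block has index at most $2$ in its normaliser in $G$.
\end{lem}

\begin{proof}
(i) The group $A$ lies in a unique factor $K\simeq\pi_1(\Y)$, with $\Y$ aspherical. The subgroups $u^{\pm1}Ku^{\mp1}$ of $H$ are freely indecomposable and contain $A$, so they lie in $K$. Thus $u$ normalises $K$. If $\Y$ has no JSJ torus, it is Seifert and $K$ is the required block.

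Otherwise, by (R2), conjugation by $u$ is induced on $K$ by a homeomorphism of $\Y$ preserving the JSJ tori. So it permutes the blocks in $K$, and it permutes those among them that come from tori. Let $K$ act on the Bass--Serre tree of the JSJ decomposition. By (R2), $A$ lies in a block and so fixes a vertex. If $A$ fixes no edge, that block is the only one containing $A$, and $u$ normalises it.

If $A$ fixes an edge, we claim that all the edges fixed by $A$ have the same stabiliser. This stabiliser is then the only torus block containing $A$, and $u$ normalises it. As the fixed set of $A$ is connected, it suffices to compare two distinct edges at a common vertex. Their stabilisers meet trivially if the piece is hyperbolic, and in the cyclic fibre subgroup if it is Seifert with hyperbolic base. Neither intersection can contain $A$. So the piece is an $I$-bundle over the torus or the Klein bottle, and there all peripheral subgroups coincide.

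(ii) Let $P$ be a non-abelian block, in the factor $K$. An element $g\in H$ normalising $P$ lies in $K$. Edge stabilisers are abelian, so $P$ fixes only one vertex of the tree of $K$ (which is a point if $P=K$). Then $g$ fixes this vertex, that is, $g\in P$.
\end{proof}

\subsection{\bf Step 3: The finite cover.}
Say that $u$ {\sl inverts} $b$ if $ubu^{-1}=b^{-1}$. This is equivalent to $(ub)^2=u^2$. We use two remarks, valid in any group.

\begin{itemize}
\item[(a)] {\it If $u$ normalises a torsion-free abelian subgroup $L$ and inverts $b=c^2$, with $c\in L$, then $ub\sim u$.} Indeed square roots are unique in $L$, so $u$ inverts $c$, and $c^{-1}uc=uc^2$.\smallskip
\item[(b)] {\it If $u$ inverts $b$, and $u$ and $b$ have infinite order, then $\gen{u^{2n},b}\simeq\Z^2$ for every $n\ge1$.} Indeed $u^2$ commutes with $b$, and conjugating a relation $u^{2np}=b^q$ by $u$ gives $b^{2q}=1$, whence $p=q=0$.
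\end{itemize}

\begin{lem}\label{local}
Every block $P$ has a subgroup $P_0$ of finite index with the following property. If $u\in G$ has infinite order, normalises $P$ and inverts $b\in P_0$, then $ub\sim u$.
\end{lem}

\begin{proof}
If $P$ is virtually abelian, take a characteristic free abelian subgroup $L$ of finite index, put $P_0=\{c^2: c\in L\}$, and apply (a).

Suppose that $P$ is not virtually abelian, and let $P^+$ be its normaliser in $G$. It is a finite extension of $P$ by Lemma \ref{blocks}(ii). The Seifert piece is finitely covered by an orientable circle bundle over an orientable surface $\F$ with $\chi(\F)\le0$ (see \cite[\S\S2--3]{sc}). Passing to a further cover, we get a normal subgroup $L\le P$ of finite index in $P^+$ and a central extension
$$1\longrightarrow\gen h\longrightarrow L\longrightarrow\pi_1(\F)\longrightarrow1,\qquad \gen h\simeq\Z .$$
As $L$ is not abelian, either $\chi(\F)<0$ or $L$ is a Heisenberg group. In both cases $\gen h$ is the centre of $L$, so it is normal in $P^+$.

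Let $Q\ge L$ be the centraliser of $h$ in $P^+$. The group $Q/\gen h$ is a finite extension of $\pi_1(\F)$. Being word-hyperbolic or virtually $\Z^2$, it has finitely many conjugacy classes of elements of finite order. By (R4), these classes have distinct images in some finite quotient of $Q/\gen h$. By (R4) applied to $L/\gen{h^2}$, we can choose $P_0\le L$ of finite index, with trivial image in this finite quotient, such that
$$P_0\cap\gen h\le\gen{h^2}.$$

Let $u$ and $b$ be as in the statement. If $b\in\gen h$, then $b\in\gen{h^2}$ and (a) applies. So assume $b\notin\gen h$. Then $b$ has infinite order modulo $\gen h$, because $\pi_1(\F)$ is torsion-free. Choose $n\geq 1$ with $w=u^{2n}\in L$.

We claim that $w\in\gen h$. If not, $u$ has infinite order modulo $\gen h$, and (b), applied in $P^+/\gen h$, shows that $w$ and $b$ generate a subgroup $\Z^2$ of $\pi_1(\F)$. Then $\F$ is a torus, and the abelian group $\gen{h,w,b}$ has finite index in $P$, a contradiction.

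So $u$ commutes with a non-trivial power of $h$. Since it normalises $\gen h$, it lies in $Q$, and so does $v=ub$. We have $v^{2n}=u^{2n}=w$. Hence the images of $u$ and $v$ in $Q/\gen h$ have finite order. They agree in the chosen finite quotient, so they are conjugate:
$$gvg^{-1}=uh^k\qquad\text{for some } g\in Q,\ k\in\Z.$$
As $h$ and $w$ are central in $Q$, raising to the power $2n$ gives $w=wh^{2nk}$. Therefore $k=0$ and $v\sim u$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take one block $P$ in each conjugacy class. The factor containing $P$ is a retract of $H$, so by (R3) some subgroup of finite index in $H$ meets $P$ inside $P_0$. Let $N$ be a normal subgroup of finite index in $G$ contained in $H_0$ and in these finitely many subgroups.

Let $u^2=v^2\ne1$ and $v=ub$ with $b\in N$. Then $u$ inverts $b$. We may assume $b\ne1$, so that $b$ has infinite order. The element $u^2\in H\smallsetminus\{1\}$ commutes with $b$, so by Step 1 it has infinite order too. By (b), $A=\gen{u^2,b}$ is a subgroup $\Z^2$ of $H$, and $u$ normalises it.

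By Lemma \ref{blocks}(i), $u$ normalises a block $P\ge A$. Since $N$ is normal, we may conjugate $u$ and $b$ simultaneously so that $P$ is one of the chosen blocks. Then $b\in N\cap P\le P_0$, and $v\sim u$ by Lemma \ref{local}.
\end{proof}

\subsection{\bf Step 4: The conjugacy algorithm.}
The algorithm stores the following finite data:
\begin{itemize}
\item[--] the homomorphism $G\to G/N$ and the set $T$;
\item[--] for each subgroup between $N$ and $H$, a Reidemeister--Schreier rewriting process and the conjugacy algorithm given by (R1);
\item[--] one element $s_i$ in each conjugacy class of elements of $G$ with trivial square. There are finitely many such classes, by (R5) applied to $H_0\le G$.
\end{itemize}
These data solve the word problem in $G$: a word is trivial if and only if it lies in $H$ and is conjugate to $1$ there. Given $u,v\in G$, first decide whether $u^2=1$ and whether $v^2=1$.\medskip

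\noindent{\sl$\bullet$ If one of the squares is non-trivial,} say $v^2\neq 1$, list the $t\in T$ with $u_t\in vN$. For each of them, test whether $u_t^2$ and $v^2$ are conjugate in $H_v$. By Theorem C, $u\sim v$ if and only if one of these tests succeeds.\medskip

\noindent{\sl$\bullet$ If both squares are trivial,} enumerate conjugates of $u$ until some $s_i$ appears, and conjugates of $v$ until some $s_j$ appears. Then $u\sim v$ if and only if $i=j$.\medskip

When the answer is positive, a conjugating element is found by enumeration. This proves Theorem A.\hfill$\square$

\end{document}
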